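\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{\underline{dim}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Exceptional sequences and positive clusters]{Exceptional sequences and positive clusters via one universal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Igusa proved that every term of a complete exceptional sequence over a hereditary algebra is relatively projective or relatively injective. They also proved that the Igusa--Todorov bijection matches ordered positive partial clusters with projectively signed exceptional sequences. We give short elementary proofs of both theorems, including the version for $m$-clusters, and of their support criterion. The proofs use one universal extension and long exact sequences, in place of Auslander--Reiten theory and induction over braid moves.
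\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional hereditary algebra over any field $K$, with $n$ simple modules. Modules are finite dimensional, and $\Ext$ means $\Ext^1$. We write $N\in M^\perp$, or equivalently $M\in{}^\perp N$, if $\Hom(M,N)=0=\Ext(M,N)$.

A module $E$ is \emph{exceptional} if $\End E$ is a division ring and $\Ext(E,E)=0$. A sequence of exceptional modules $E_i$ is an \emph{exceptional sequence} if $E_i\in E_j^\perp$ for $i<j$. It is \emph{complete} if it has $n$ terms. For a complete exceptional sequence $(E_1,\dots,E_n)$ put
\[
\cA_k=(E_{k+1}\oplus\dots\oplus E_n)^\perp,\qquad
\cB_k={}^\perp(E_1\oplus\dots\oplus E_{k-1}).
\]
The term $E_k$ lies in both categories. It is \emph{relatively projective} if it is projective in $\cA_k$, that is, $\Ext(E_k,\cA_k)=0$. It is \emph{relatively injective} if it is injective in $\cB_k$, that is, $\Ext(\cB_k,E_k)=0$. A shorter sequence is numbered $(E_s,\dots,E_n)$, and these notions then refer to any completion on the left.

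We prove the three main results of Chen and Igusa \cite{CI}.

\begin{mainthm}[{\cite[Theorem 2.4]{CI}}]\label{A}
Every term of a complete exceptional sequence is relatively projective or relatively injective.
\end{mainthm}

Fix $m\ge1$. Let $\theta$ be the bijection from ordered partial $m$-clusters to $m$-exceptional sequences, due to Igusa and Todorov \cite{IT} for $m=1$ and to Igusa \cite{Ig} in general. The terms on both sides carry levels in $\{0,\dots,m\}$, and a partial $m$-cluster is \emph{positive} if it has no term of level $m$. Section \ref{sec:B} recalls the definitions.

\begin{mainthm}[{\cite[Corollaries 5.3 and 6.2]{CI}}]\label{B}
An ordered partial $m$-cluster $T$ is positive if and only if $\theta(T)$ has no relatively injective term of level $m$.
\end{mainthm}

For $m=1$, level $1$ is read as a minus sign, and the sequences in Theorem \ref{B} are the \emph{projectively signed} exceptional sequences.

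A module is \emph{covered} by a family of modules if its support is contained in the union of their supports.

\begin{mainthm}[{\cite[Section 3 and Theorem 4.1]{CI}}]\label{C}
Let $(E_1,\dots,E_n)$ be a complete exceptional sequence.
\begin{enumerate}
\item $E_k$ is both relatively projective and relatively injective if and only if it is not covered by the other terms.
\item $E_k$ is not relatively projective if and only if it is relatively injective and covered by $E_1,\dots,E_{k-1}$. The dual statement also holds.
\end{enumerate}
\end{mainthm}

\subsection*{Previous proofs}
Theorem \ref{A} was proved for linearly oriented type $A$ by Igusa and Sen \cite{IS}. In Dynkin type it follows from \cite{BJ,CI2}, as explained in \cite{CI}. The general statement, and the count underlying Theorem \ref{B}, were suggested by Douvropoulos.

The only general proofs I know are those of \cite{CI}. For Theorem \ref{A}, they take almost split sequences in both $\cA_k$ and $\cB_k$ to obtain $X\twoheadrightarrow E_k\hookrightarrow Y$. They then build a nonsplit extension of $Y$ by $X$ and reach a contradiction. Theorem \ref{C} is deduced by an induction over braid moves, with three cases at each move. Theorem \ref{B} is deduced from Theorems \ref{A} and \ref{C} by a further induction, which follows projectivity and levels through the construction of $\theta$ \cite[Proposition 6.5 and Theorem 6.1(a)--(c)]{CI}.

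\subsection*{What is new}
The contribution is in the proofs.
\begin{itemize}
\item Theorem \ref{A} is proved directly, by one universal extension of a simple object of $\cA_k$. We need no almost split sequences, no construction in $\cB_k$, and no splicing of extensions. We do not need to know that $\cA_k$ and $\cB_k$ are module categories.
\item Theorem \ref{B} is proved by evaluating a single isomorphism, \eqref{eq:star} below, on the modules $E_i$ and on one injective module. This bypasses both of the inductions just described, and does not use the hard direction of Theorem \ref{C}.
\item Theorem \ref{C} follows from the same universal extension.
\end{itemize}

No result of \cite{CI} is used. As in \cite{CI}, we take from \cite{IT,Ig} the bijection $\theta$ to which Theorem \ref{B} refers; our argument uses only the shape of its defining formula. We also use the standard fact that an exceptional sequence can be completed on the left, and likewise on the right \cite{CB,Ri}. Neither input is needed for Theorem \ref{A}.

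Several ingredients have precedents. Universal extensions go back to Bongartz \cite{Bo}. The surjection $X\twoheadrightarrow E_k$ is the one whose existence is shown in \cite[Lemma 2.2]{CI} by Auslander--Reiten theory. Right exactness of $\Ext$ is used to recognize relatively injective objects in \cite[Remarks 2.4.1 and 2.4.2]{Ig}, for exceptional pairs. Arguments like those for \eqref{eq:star} and Lemma \ref{lem:climb} occur, for a single mutation, in \cite[Section 1.3]{IT} and \cite[Lemma 2.5.2]{Ig}.

\subsection*{Standard facts}
Let $P_v$ and $I_v$ be the indecomposable projective and injective modules at a vertex $v$. The conditions $v\in\supp M$, $\Hom(P_v,M)\ne0$ and $\Hom(M,I_v)\neq0$ are equivalent.

Since $\Lambda$ is hereditary, $\Ext(M,-)$ is right exact. Hence $M^\perp$ is closed under images and then, by the long exact sequence, under kernels, cokernels and extensions. In particular, every object of $\cA_k$ has a finite filtration whose factors are simple objects of $\cA_k$.

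Like \cite{CI}, we use the well-known orthogonality
\begin{equation}\label{eq:O}\tag{O}
\Hom(\cB_k,\cA_{k-1})=0=\Ext(\cB_k,\cA_{k-1}).
\end{equation}
For completeness it is proved in Section \ref{sec:C}. It gives $\cB_k={}^\perp\cA_{k-1}$, so relative injectivity does not depend on the chosen completion.

Dual statements follow by applying $\Hom_K(-,K)$. This reverses exceptional sequences and exchanges relative projectivity with relative injectivity.

\section{Proof of Theorem \ref{A}}\label{sec:A}

\begin{lem}\label{lem:univ}
Let $S$ be a simple object of $\cA_k$ which is not a quotient of $E_k$. Let $r$ be the dimension of $\Ext(E_k,S)$ over $\End E_k$. Then there is an exact sequence
\[
0\to S\to X\to E_k^{\,r}\to0\qquad\text{with } X\in\cA_{k-1}.
\]
\end{lem}

\begin{proof}
Write $E=E_k$. A nonzero map $E\to S$ would be onto, so $\Hom(E,S)=0$. Take the extension whose class in $\Ext(E,S)^r$ is a basis of $\Ext(E,S)$. In the exact sequence
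\[
0\to\Hom(E,X)\to\Hom(E,E^r)\xrightarrow{\ \delta\ }\Ext(E,S)\to\Ext(E,X)\to0,
\]
the map $\delta$ sends the standard basis to the chosen basis, so it is bijective. Thus $X\in\cA_k\cap E^\perp=\cA_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $E_k$ is not relatively projective. Then $\Ext(E_k,S)\ne0$ for some simple object $S$ of $\cA_k$. Since $\Ext(E_k,E_k)=0$, right exactness shows that $S$ is not a quotient of $E_k$. Lemma \ref{lem:univ}, with $r\geq1$, gives a surjection $X\twoheadrightarrow E_k$ with $X\in\cA_{k-1}$. For every $B\in\cB_k$, \eqref{eq:O} and right exactness give
\[
0=\Ext(B,X)\twoheadrightarrow\Ext(B,E_k).
\]
So $E_k$ is relatively injective.
\end{proof}

The same surjection controls supports.

\begin{cor}\label{cor:cover}
If $E_k$ is not relatively projective, it is covered by $E_1,\dots,E_{k-1}$. Dually, if $E_k$ is not relatively injective, it is covered by $E_{k+1},\dots,E_n$.
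\end{cor}

\begin{proof}
Take $X\twoheadrightarrow E_k$ as above. If $v$ is outside the supports of $E_1,\dots,E_{k-1}$, then $P_v\in\cB_k$. By \eqref{eq:O} we have $v\notin\supp X$, so $v\notin\supp E_k$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

\subsection*{Definitions}
The symbol $M[a]$ denotes a module $M$ placed in \emph{level} $a\in\{0,\dots,m\}$. An \emph{ordered partial $m$-cluster} is a tuple $T=(T_s[a_s],\dots,T_n[a_n])$, with each $T_i$ exceptional, such that:
\begin{itemize}
\item if $a_i=m$, then $T_i$ is projective;
\item if $a_i<a_j$, then $T_i\in T_j^\perp$;
\item if $a_i=a_j$ and $i\ne j$, then $T_i\not\cong T_j$ and $\Ext(T_i,T_j)=0$.
\end{itemize}
An \emph{$m$-exceptional sequence} is a tuple $(E_s[b_s],\dots,E_n[b_n])$ such that $(E_s,\dots,E_n)$ is an exceptional sequence and $b_k=m$ only if $E_k$ is relatively projective.

The bijection $\theta(T)=(E_s[b_s],\dots,E_n[b_n])$ is defined recursively \cite[Theorem 2.1.1 and Sections 2.2--2.5]{Ig}; for $m=1$ see also \cite[Section 1.3 and Theorem 2.3]{IT}. The last term is kept, so $E_n[b_n]=T_n[a_n]$. Put $U=E_n$. Each earlier term $Y[a]$ is replaced by a term $Y'[b]$ with $Y'\in U^\perp$. Either $Y'[b]=Y[a]$, or there is an exact sequence of one of the forms
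\begin{equation}\label{eq:moves}
\begin{aligned}
&0\to U^r\to Y\to Y'\to0 &&\text{with } b=a,\\
&0\to Y\to Y'\to U^r\to0 &&\text{with } b=a,\\
&0\to Y'\to U^r\to Y\to0 &&\text{with } b=a+1.
\end{aligned}
\end{equation}
The new terms form an ordered partial $m$-cluster of $U^\perp$, and the procedure is repeated there. We never need to know which form occurs.

\begin{proof}[Proof of Theorem \ref{B}]
Complete $(E_s,\dots,E_n)$ on the left. Write $\Ext^0=\Hom$, and $\Ext^p=0$ for $p\neq0,1$. For $A\in U^\perp$, applying $\Hom(-,A)$ to any sequence in \eqref{eq:moves} gives $\Ext^{p-a}(Y,A)\cong\Ext^{p-b}(Y',A)$ for all $p$. The term $E_k[b_k]$ arises from $T_k[a_k]$ by successive replacements with $U=E_n,\dots,E_{k+1}$. Hence, for $s\le k\le n$,
\begin{equation}\label{eq:star}\tag{$*$}
\Ext^{p-a_k}(T_k,A)\cong\Ext^{p-b_k}(E_k,A)\qquad\text{for all }A\in\cA_k,\ p\in\mathbb Z.
\end{equation}

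Suppose that $E_k$ is relatively injective and $b_k=m$. Taking $A=E_1,\dots,E_{k-1}$ in \eqref{eq:star} shows that $T_k\in\cB_k$, so $\Ext^1(T_k,E_k)=0$. Taking $A=E_k$ and $p=m$ gives
\[
\Ext^{m-a_k}(T_k,E_k)\cong\End E_k\ne0.
\]
Hence $a_k=m$, and $T$ is not positive.

Conversely, suppose that $T$ is not positive. Let $k$ be the largest index with $a_k=m$, and write $T_k=P_v$. For $j>k$ we have $T_j\in P_v^\perp$, or equivalently $I_v\in T_j^\perp$. So \eqref{eq:star} at the index $j$ shows that $I_v\in\cA_j$ implies $I_v\in\cA_{j-1}$. As $\cA_n$ contains all modules, we get $I_v\in\cA_k$. In other words, $v$ is outside the supports of $E_{k+1},\dots,E_n$. Taking $A=I_v$ and $p=m$ at the index $k$ now gives
\[
\Ext^{m-b_k}(E_k,I_v)\cong\Hom(P_v,I_v)\ne0.
\]
Since $I_v$ is injective, $b_k=m$ and $v\in\supp E_k$. By Corollary \ref{cor:cover}, $E_k$ is relatively injective.
\end{proof}

By Theorem \ref{A}, every term which is not relatively injective is allowed to have level $m$. So $\theta$ restricts to a bijection from the ordered positive partial $m$-clusters onto \emph{all} exceptional sequences with levels in $\{0,\dots,m\}$ in which no relatively injective term has level $m$. For $m=1$ this is the bijection in the title of \cite{CI}.

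\section{Proofs of (O) and Theorem \ref{C}}\label{sec:C}

The Euler form $\langle M,N\rangle=\dim_K\Hom(M,N)-\dim_K\Ext(M,N)$ is bilinear in the dimension vectors. The matrix $(\langle E_i,E_j\rangle)$ is triangular with positive diagonal, so the vectors $\dv E_j$ form a basis of $\mathbb Q^n$. For $A\in\cA_l$, expand $\dv A$ in this basis and apply $\langle E_n,-\rangle,\dots,\langle E_{l+1},-\rangle$ in turn. This gives
\begin{equation}\label{eq:span}
\dv A\in\operatorname{span}_{\mathbb Q}(\dv E_1,\dots,\dv E_l).
\end{equation}
In particular, $\cA_0=0$. The next lemma uses only this and Lemma \ref{lem:univ}, neither of which depends on \eqref{eq:O}.

\begin{lem}\label{lem:climb}
Let $F$ be a module and $0\le l\le n$. Suppose that, for each $j\le l$, we have $\Ext(F,E_j)=0$, and either $\Hom(F,E_j)=0$ or $E_j$ is relatively projective. Then $\Ext(F,\cA_l)=0$.
\end{lem}

\begin{proof}
We use induction on $l$, starting from $\cA_0=0$. It suffices to show that $\Ext(F,S)=0$ for each simple object $S$ of $\cA_l$. If $S$ is a quotient of $E_l$, this follows from right exactness. Otherwise Lemma \ref{lem:univ} gives an exact sequence
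\[
\Hom(F,E_l)^r\to\Ext(F,S)\to\Ext(F,X)\qquad\text{with }X\in\cA_{l-1}.
\]
The right term vanishes by induction. The left term vanishes by hypothesis, since $r=0$ when $E_l$ is relatively projective.
\end{proof}

\begin{proof}[Proof of \eqref{eq:O}]
Let $B\in\cB_k$ and $A\in\cA_{k-1}$. Lemma \ref{lem:climb} with $F=B$ and $l=k-1$ gives $\Ext(B,A)=0$. By \eqref{eq:span} we have $\langle B,A\rangle=0$, so $\Hom(B,A)=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) If $E_k$ is not covered by the other terms, it has both properties by Corollary \ref{cor:cover}. Conversely, suppose it has both. Delete $E_k$ and complete the remaining sequence on the right by an exceptional module $F$. Then $F\in{}^\perp E_j$ for all $j\ne k$. In particular $F\in\cB_k$, so $\Ext(F,E_k)=0$ by relative injectivity. Since $E_k$ is relatively projective, Lemma \ref{lem:climb} applies with $l=n$. Thus $F$ is projective, say $F=P_v$. The vertex $v$ is outside $\supp E_j$ for all $j\ne k$. It lies in $\supp E_k$ because the vectors $\dv E_j$ span $\mathbb Q^n$.

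(2) The forward implication is Theorem \ref{A} together with Corollary \ref{cor:cover}. The reverse implication follows from (1).
\end{proof}

\begin{rem}[Theorem \ref{A} as the vanishing of $\Ext^2$]
In the derived category, the standard mutation triangle \cite{Bondal} gives a second short proof of Theorem \ref{A}. Let $E=E_k$, $A\in\cA_k$ and $B\in\cB_k$. Bases of $\Hom(E,A)$ and $\Ext(E,A)$ over $\End E$, of sizes $h$ and $e$, define a map
\[
f\colon E^h\oplus E^e[-1]\to A.
\]
By construction, $\Hom(E_j,f[p])$ is bijective for all $j\ge k$ and all $p$. By heredity, the cone of $f$ is the direct sum of its shifted cohomology objects, and these therefore lie in $\cA_{k-1}$. By \eqref{eq:O}, $\Hom(B,f[2])$ is bijective, which says that
\[
\Ext^1(B,E)^e\cong\Ext^2(B,A)=0.
\]
So either $e=0$ for every $A$, or $\Ext^1(B,E)=0$ for every $B$. This proof does not use finite length. It establishes Theorem \ref{A} for any exceptional sequence satisfying \eqref{eq:O} in any hereditary abelian $K$-category with finite dimensional $\Hom$ and $\Ext$ spaces.
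\end{rem}

\end{document}
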